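\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\FPic}{\mathbf{Pic}}

\begin{document}

\title[Genus one curves of every index]{Class field theory gives genus one curves of every index over every infinite, finitely generated field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Clark and Lacy proved that each infinite, finitely generated field carries an elliptic curve having infinitely many torsors of period and index $n$ for every $n>1$. We give a short proof, which needs no information about Mordell-Weil or Shafarevich-Tate groups and no arithmetic duality theorem for elliptic curves. One construction serves for all $n$, including multiples of the characteristic. In characteristic zero, any elliptic curve defined over $\Q$ will do.
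\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Review of Period and Index}
\noindent
Let $E$ be an elliptic curve over a field $K$. A class $\eta$ in the \textbf{Weil-Ch\^atelet group} $H^1(K,E)=H^1(K,E(K^{\sep}))$ is represented by a genus one curve $C_{/K}$ which is a torsor under $E$. Given any field extension $L/K$, we write $\eta|_L$ for the image of $\eta$ in $H^1(L,E)$. It vanishes exactly when $C(L)\neq\varnothing$. If $v$ is a place of a global field $K$, we abbreviate $\eta|_{K_v}$ to $\eta_v$. Places may be Archimedean.

The \textbf{period} $P(\eta)$ is the order of $\eta$. The \textbf{index} $I(\eta)$ is the gcd of the degrees of the finite extensions $L/K$ with $\eta|_L=0$, which is also the least positive degree of a divisor on $C$. The degree $d$ component $\FPic^d_C$ of the Picard scheme is a torsor under $E$ with class $d\eta$, and a divisor of degree $d$ gives a rational point on it. Since degrees of divisors are unchanged by base extension, we have
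\begin{equation}\label{DIVEQ}
P(\eta|_L)\mid I(\eta|_L)\mid I(\eta)\qquad\text{for every extension } L/K.
\end{equation}

\subsection{WC-Classes of Every Index}
\noindent
Lang and Tate \cite{LT} built torsors of index $n$ out of a rational point of order $n$, and they asked whether every index occurs over $\Q$. Over number fields, Stein \cite{Stein} realized all $n$ with $8\nmid n$, and Clark \cite{Clark} realized all $n$. Sharif \cite{Sharif} went on to realize every pair $(P,I)$ with $P\mid I\mid P^2$, for any given Jacobian over a number field. Our subject is the following theorem, which covers higher transcendence degree and positive characteristic.

\begin{mainthm}[Clark-Lacy \cite{CL}]
Over each infinite, finitely generated field $K$ one can find an elliptic curve $E$ with the following property: for every $n>1$, infinitely many $\eta\in H^1(K,E)$ satisfy $P(\eta)=I(\eta)=n$.
\end{mainthm}

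\noindent
Our argument leaves a wide choice of $E$, and we prove the result in this stronger form.

\begin{thm}\label{GENTHM}
Let $k$ be a global field and $K/k$ a finitely generated separable extension. Let $E_{/k}$ be an elliptic curve, assumed ordinary if $\car k>0$. Then for every $n>1$, infinitely many $\eta\in H^1(K,E)$ satisfy $P(\eta)=I(\eta)=n$.
\end{thm}

\subsection{Comparison With Earlier Proofs}
\noindent
The proof in \cite{CL} starts from a curve over $\Q$ or $\F_p(t)$ whose Mordell-Weil and Shafarevich-Tate groups both vanish. Over $\Q$ this rests on Kolyvagin's theorem. Over $\F_p(t)$ it rests on Tate's algorithm, the Shioda-Tate formula and known cases of the Birch and Swinnerton-Dyer conjecture. Torsors are then obtained from local and global duality for abelian varieties. They are carried up to $K$ by means of the Mordell-Weil and Lang-N\'eron theorems and flat cohomology.

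None of these is needed below. Over a finite extension $F/k$ we write down one family of torsors, the fibers of
\[ (E\times\Gm)/\mu_n\longrightarrow\Gm. \]
Class field theory picks out a fiber having points in every completion of $F$ but one, and we corestrict that fiber to $k$.

Several of the ideas are borrowed. The use of classes supported at one place, and of their local order to control the period in an extension field, comes from \cite{Clark}. That such classes have equal period and index is due to Olson \cite[Thm.~15]{Olson}, following Cassels. The closest precedent for our construction is the work of Sharif \cite{Sharif} and Clark-Sharif \cite{CS}. They choose generators of principal primes by means of ray class fields, and they corestrict the resulting Kummer classes from a division field of $E$. Aiming also at $I>P$, they use pairs of primes and compute the period-index obstruction through Hilbert symbols, for $n$ prime to the characteristic. Torsors induced from a subgroup $\mu_n\subset E$ are familiar from descent by isogeny; see e.g.\ \cite{AA}.

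What we add is the observation that the displayed family is smooth even when $\mu_n$ is not. Its local solvability conditions therefore define an open subgroup of the id\`eles for every $n$. One prime split in the corresponding class field then suffices, and there is no obstruction to compute.

\subsection{The Results From Class Field Theory}
\noindent
We use three textbook facts about an arbitrary global field $F$; see \cite[Ch.~VII]{CF}, \cite{AT} and \cite[Ch.~XIII]{Weil}. Let $C_F=\A_F^\times/F^\times$ be its id\`ele class group.
\begin{enumerate}
\item[(F1)] Every open subgroup of finite index in $C_F$ is the group of norms from $C_H$ for some finite abelian extension $H/F$.
\item[(F2)] In any finite separable extension of $F$, infinitely many places of $F$ split completely.
\item[(F3)] A class in $\Br(F)$ is determined by its local invariants, and these sum to zero. In particular, a class which vanishes at all places with at most one exception is zero.
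\end{enumerate}

\section{The Proof of the Main Theorem: Outline}
\noindent
The argument has three ingredients. The first supplies classes supported at a single place, and is proved in $\S$\ref{ONEPLACESEC}.

\begin{thm}\label{ONEPLACE}
Let $k$ and $E$ be as in Theorem \ref{GENTHM}, let $n>1$, and let $k'/k$ be a finite separable extension. There is an infinite set $\mathcal P$ of places of $k$ such that for each $v\in\mathcal P$: \\
a) there is a $k$-embedding $k'\hookrightarrow k_v$; \\
b) there is a class $\eta(v)\in H^1(k,E)[n]$ whose restriction has order $n$ at $v$ and is zero at every other place.
\end{thm}

\noindent
The other two are classical, and we include their proofs in $\S$\ref{LEMMASEC}. One bounds the index from above. The other will bound the period over $K$ from below.

\begin{lemma}[Olson]\label{OLSON}
Let $E$ be an elliptic curve over a global field $k$. If $\eta\in H^1(k,E)[n]$ vanishes at all places with at most one exception, then $I(\eta)\mid n$.
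\end{lemma}

\begin{lemma}[Lang-Nishimura]\label{LN}
Let $K/k$ be a finitely generated separable field extension. There is a finite separable extension $k'/k$ such that every proper $k$-scheme with a $K$-point has a $k'$-point.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{GENTHM}]
Take $k'$ from Lemma \ref{LN}, and then take $\mathcal P$ and the classes $\eta(v)$ from Theorem \ref{ONEPLACE}. Suppose that a finite sum $\sum_{v\in\mathcal P}c_v\eta(v)$, with $c_v\in\Z$, vanishes over $K$. By Lemma \ref{LN}, applied to the corresponding torsor, the sum vanishes over $k'$. Hence it vanishes over $k_v$ for each $v\in\mathcal P$. Its restriction to $k_v$ is $c_v\eta(v)_v$, so $n\mid c_v$.

It follows that the $n$-torsion classes $\eta(v)|_K$ are pairwise distinct and have period $n$. By (\ref{DIVEQ}) and Lemma \ref{OLSON},
\[ n=P(\eta(v)|_K)\mid I(\eta(v)|_K)\mid I(\eta(v))\mid n.\qedhere \]
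\end{proof}

\begin{proof}[Proof of the Main Theorem]
Case 1: If $\car K=0$, apply Theorem \ref{GENTHM} to $k=\Q$ and any $E_{/\Q}$.

Case 2: Let $\car K=p$. As $\F_p$ is perfect, $K/\F_p$ has a separating transcendence basis $t_1,\ldots,t_d$, and $d\geq1$ because $K$ is infinite. Then $K$ is separable over $k=\F_p(t_1)$. Choose $E_{/k}$ with $j(E)=t_1$. Supersingular $j$-invariants lie in $\F_{p^2}$ \cite[Thm.~V.3.1]{AEC}, so $E$ is ordinary and Theorem \ref{GENTHM} applies.
\end{proof}

\section{The Proof of Theorem \ref{ONEPLACE}}\label{ONEPLACESEC}

\subsection{A Family of Torsors}
\noindent
Over $k^{\sep}$, the curve $E$ contains a subgroup scheme isomorphic to $\mu_n$. It is enough to see this when $n$ is a prime power. If $\car k\nmid n$, any cyclic subgroup of order $n$ will do. If $n$ is a power of $\car k$, take the kernel of the Frobenius isogeny of degree $n$. It is Cartier dual to the kernel of the dual isogeny \cite[\S15, Thm.~1]{Mumford}. Since $E$ is ordinary, the latter kernel is \'etale and is isomorphic to $\Z/n\Z$ over $k^{\sep}$ \cite[Thm.~V.3.1]{AEC}, so its Cartier dual is $\mu_n$.

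We may therefore fix a finite separable extension $F/k$ containing $k'$, and an embedding $\mu_n\hookrightarrow E_{/F}$. Define algebraic groups over $F$ by
\[ E'=E/\mu_n,\qquad G=(E\times\Gm)/\mu_n, \]
where $\mu_n$ is embedded diagonally in the product. Each factor meets the diagonal $\mu_n$ trivially, so we have exact sequences
\begin{equation}\label{SEQS}
0\to E\to G\stackrel{N}{\longrightarrow}\Gm\to0,\qquad
0\to\Gm\to G\stackrel{q}{\longrightarrow}E'\to0,
\end{equation}
with $N(Q,x)=x^n$ and $q(Q,x)=Q\bmod\mu_n$. The maps $N$ and $q$ are smooth, because they are quotient maps with smooth kernels.

Let $M$ be any field containing $F$. Being smooth and surjective, $N$ is surjective on $M^{\sep}$-points. Galois cohomology of the first sequence thus gives a homomorphism
\[ \kappa_M\colon M^\times\to H^1(M,E), \]
compatible with extension of $M$, which sends $a$ to the class of the fiber $N^{-1}(a)$. Its kernel is $N(G(M))$. This contains $M^{\times n}$, since $N$ restricts to the $n$th power map on $\Gm\subset G$. In particular the image of $\kappa_M$ is killed by $n$.

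\subsection{The Family Over Local Fields}
\noindent
For a place $w$ of $F$, put
\[ U_w=\Ker\kappa_{F_w}=N(G(F_w))\subset F_w^\times. \]
When $w$ is finite, let $\OO_w$ be the valuation ring of $F_w$.

\begin{lemma}\label{LOCAL}
a) For every $w$, the subgroup $U_w$ is open and contains $F_w^{\times n}$. \\
b) There is a finite set $S$ of places, containing the Archimedean ones, such that $U_w=\OO_w^\times F_w^{\times n}$ for all $w\notin S$.
\end{lemma}

\begin{proof}
a) Since $N$ is smooth, $G(F_w)\to F_w^\times$ is an open map by the implicit function theorem. We have already seen that its image contains the $n$th powers.

b) For $S$ large enough, the sequences (\ref{SEQS}) spread out to exact sequences of smooth group schemes with connected fibers over the ring of $S$-integers, with $N$ and $q$ smooth and $E'$ proper. Let $w\notin S$. The fiber of $N$ or of $q$ above an $\OO_w$-point is a smooth $\OO_w$-scheme. Its special fiber is a torsor under a smooth connected group over a finite field. Every such torsor has a rational point by Lang's theorem \cite{Lang}, and the point lifts to $\OO_w$ by Hensel's Lemma. Hence
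\[ N(G(\OO_w))=\OO_w^\times,\qquad q(G(\OO_w))=E'(\OO_w)=E'(F_w). \]
The second formula shows that $G(F_w)=G(\OO_w)\cdot\Gm(F_w)$. Applying $N$ and using the first formula, we get $U_w=\OO_w^\times F_w^{\times n}$.
\end{proof}

\subsection{Proof of Theorem \ref{ONEPLACE}}
\noindent
Step 1: We choose the places. Let $U\subset\A_F^\times$ be the group of id\`eles whose $w$-component lies in $U_w$ for every $w$. By Lemma \ref{LOCAL}, $U$ is open and contains all $n$th powers. So $\A_F^\times/F^\times U$ is a discrete quotient of $C_F$ killed by $n$. Such a quotient is finite, because $C_F$ is an extension of $\R$ or $\Z$ by the compact group of id\`ele classes of norm one. By (F1), there is a finite abelian extension $H/F$ such that $F^\times U$ contains the norm of every id\`ele of $H$.

Let $\mathcal P$ be the set of places of $k$ which split completely in $H$ and lie below no place of $S$. It is infinite by (F2). Fix $v\in\mathcal P$ and a place $w$ of $F$ above $v$. Then $k'\subset F\subset F_w=k_v$, which proves part a).

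\medskip\noindent
Step 2: We construct a class over $F$. Let $\pi$ be an id\`ele of $F$ whose component is a uniformizer at $w$ and is $1$ elsewhere. As $w$ splits completely in $H$, the id\`ele $\pi$ is a norm from $H$. Hence there is $a\in F^\times$ with $a\in\pi U$. Put
\[ \xi=\kappa_F(a)\in H^1(F,E)[n]. \]
At any place $w'\neq w$ we have $a\in U_{w'}$, so $\xi_{w'}=0$. At $w$, Lemma \ref{LOCAL}b) shows that the valuation identifies $F_w^\times/U_w$ with $\Z/n\Z$, and it sends $a$ to $1$. So $\xi_w$ has order $n$.

\medskip\noindent
Step 3: We pass down to $k$. Put
\[ \eta(v)=\Cor_{F/k}\xi\in H^1(k,E)[n]. \]
For each place $v'$ of $k$, the double coset formula \cite[\S I.5]{NSW} gives
\[ \eta(v)_{v'}=\sum_{w'\mid v'}\Cor_{F_{w'}/k_{v'}}\xi_{w'}. \]
If $v'\neq v$, every term vanishes. If $v'=v$, only the term $w'=w$ survives. Since $F_w=k_v$, that term is $\xi_w$, which has order $n$. This proves part b). \qed

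\begin{remark}
When $p=\car k$ divides $n$, we could not simply ask that $a$ be an $n$th power at the places of $S$. An element of $F$ which is a $p$th power in one completion is a $p$th power in $F$, so its valuation at $w$ cannot be $1$ modulo $n$. This is why we use the larger groups $U_w$.
\end{remark}

\section{The Proofs of Lemmas \ref{OLSON} and \ref{LN}}\label{LEMMASEC}

\subsection{Proof of Lemma \ref{OLSON}}
\noindent
We follow the second proof of \cite[Prop.~6]{Clark}. Let $C$ be a torsor with class $\eta$. For each extension $M/k$, the Hochschild-Serre spectral sequence gives an exact sequence
\[ \Pic(C_{/M})\to\FPic_C(M)\stackrel{\delta_M}{\longrightarrow}\Br(M)\to\Br(C_{/M}), \]
functorial in $M$ \cite[\S6.7]{Poonen}. An $M$-point of $C$ provides a left inverse to the last map, and so forces $\delta_M=0$.

Because $n\eta=0$, there is a point $D\in\FPic^n_C(k)$. The class $\delta_k(D)$ vanishes at each place $v$ with $C(k_v)\neq\varnothing$, so $\delta_k(D)=0$ by (F3). Thus $D$ comes from a divisor of degree $n$ on $C$, and $I(\eta)\mid n$. \qed

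\subsection{Proof of Lemma \ref{LN}}
\noindent
The argument is standard; cf.\ \cite[\S3.6]{Poonen}. By separability, $K$ is the function field of a smooth integral $k$-scheme $X$ of finite type. A nonempty smooth $k$-scheme has a $k^{\sep}$-point, so $X$ has a closed point $x$ whose residue field $k'$ is finite and separable over $k$. The local ring $\OO_{X,x}$ is regular, with fraction field $K$ and residue field $k'$.

It therefore suffices to prove the following: if $R$ is a regular local $k$-algebra and a proper $k$-scheme $Y$ has a point over the fraction field of $R$, then $Y$ has a point over the residue field of $R$. We induct on $\dim R$, the case $\dim R=0$ being trivial. Let $t$ belong to a regular system of parameters. Then $R/tR$ is regular local of smaller dimension, and $R_{(t)}$ is a discrete valuation ring whose residue field is the fraction field of $R/tR$. By properness the given point extends to $R_{(t)}$. Reducing it gives a point of $Y$ over the fraction field of $R/tR$, and the induction hypothesis applies. \qed

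\end{document}
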